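\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Signature of a Semialgebraic Path: Finite Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weakly geometric rough path is determined by its full signature up to tree-like equivalence. We prove a finite form of this theorem for semialgebraic paths, a class which includes polygons, splines and piecewise log-linear rough paths. The number of signature levels required is at most linear in the degree of the path, with a constant independent of the dimension, and linear growth is necessary. For polygons with $m$ segments this number lies between $m+1$ and $2m-1$. The proof reduces the signature problem to a moment problem on a real algebraic curve.
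\end{abstract}

\section{Introduction}

The signature of a bounded variation path $x$ in a vector space $V$ is the tensor series
\[
S(x)=\mathbf 1+\int_0^T \mathrm dx_{t_1}+\int_0^T\!\!\int_0^{t_2}\mathrm dx_{t_1}\otimes\mathrm dx_{t_2}+\ldots .
\]
K.T. Chen \cite{Chen} proved that it separates irreducible piecewise regular paths. Hambly and Lyons \cite{HL} showed that it determines every bounded variation path up to tree-like pieces. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} proved the same for weakly geometric rough paths. These theorems use every level of the series, whereas a computation uses finitely many. No finite set of levels separates all paths, so one is led to the following problem:
\begin{quotation}
\textit{How many levels of the signature determine a path of given complexity?}
\end{quotation}

Answers are known for some special classes. For a path with unit steps on the integer lattice, a number of levels proportional to its length is enough \cite{HL}. This is the problem of how deep a word can lie in the lower central series of a free group \cite{Fox,MP,ET}. Lyons and Xu \cite{LX} recover axis paths from finitely many levels, and general polygons by a limit over all levels. Am\'endola, Friz and Sturmfels \cite{AFS} and Pfeffer, Seigal and Sturmfels \cite{PSS} study the identifiability of piecewise linear and polynomial paths, mainly when the path is generic or its number of pieces is small relative to the dimension. We are not aware of an explicit bound for arbitrary splines, or for any comparable class of rough paths.

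We first need a measure of complexity. The degree of the image will not do: iterated commutators of two loops stay on a fixed curve and have arbitrarily many vanishing levels. Each curve must be counted as often as it is traversed. Let $V$ be finite dimensional, let $p\geq1$ be an integer, and let $G^{(p)}\subset T^{(p)}(V)$ be the free nilpotent group of step $p$ inside the truncated tensor algebra. The case $p=1$ is that of ordinary paths in $V$. Intervals on which a path is constant are always deleted.

\begin{defn}
A continuous path $x:[0,T]\to G^{(p)}$ is \textit{semialgebraic} if some reparametrisation of it has a semialgebraic graph. For an irreducible algebraic curve $C$ in the affine space $T^{(p)}(V)$, let $n_C(x)$ be the largest $n$ such that infinitely many points of $C$ are visited at least $n$ times. The \textit{degree} of $x$ is
\[
D(x)=\sum_C n_C(x)\deg C,
\]
where $\deg C$ is the degree of the complex curve. We call $x$ \textit{reduced} if it never runs along an arc and then immediately back along it.
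\end{defn}

The degree is invariant under left translation and subadditive under concatenation. A rational path of degree $m$ has $D\leq m$. So the degree of a spline is at most the sum of the degrees of its pieces, and a concatenation of $m$ log-linear pieces $g\exp(t\ell)$ has $D\leq pm$.

Following \cite{BGLY}, a path is \textit{tree-like} if it factors through a loop in an $\mathbb R$-tree. We write $\pi_n$ for the projection onto level $n$.

\begin{thm}\label{main}
Let $x$ be a semialgebraic path in $G^{(p)}$. If
\[
\pi_n(S(x))=0\qquad\text{for }1\leq n\leq p(2p+3)D(x),
\]
then $x$ is tree-like. If $x$ and $y$ are reduced semialgebraic paths whose signatures agree up to level $p(2p+3)(D(x)+D(y))$, then they coincide up to translation and reparametrisation.
\end{thm}

For polygons we obtain a better constant, together with a lower bound of the same order.

\begin{thm}\label{polygons}
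Let $\dim V\geq2$ and $m\geq2$. Let $L(m)$ be the least level up to which the signature separates all reduced polygons in $V$ with at most $m$ segments, modulo translation and reparametrisation. Then
\[
m+1\leq L(m)\leq 2m-1 .
\]
\end{thm}

\begin{rem}
No genericity is assumed, and neither bound depends on $\dim V$. For example, two reduced cubic splines with $m$ pieces each, in any Banach space, coincide up to translation and reparametrisation once their signatures agree up to level $30m$.
\end{rem}

\begin{rem}
The canonical lift to $G^{(p)}$ of a polygon with $m$ segments has degree at most $pm$. Theorem \ref{polygons} therefore shows that the linear dependence on the degree in Theorem \ref{main} is optimal for every $p$. We have not found the best constants. In particular, we do not know whether $L(m)/m\to1$, or whether the factor of order $p^2$ is needed.
\end{rem}

The harder statements are the upper bounds. As in \cite{BGLY}, we integrate $1$-forms along the truncated signature path, but here we must control their degrees. If the first $k-1$ levels vanish, the signature path contains a cycle on which all forms of degree less than $k$ integrate to zero. We remove the signature coordinates one at a time (Section \ref{descent}). Removing a coordinate may divide this order of vanishing by an integer, but only if it divides the multiplicity of the cycle by the same integer. What remains is a cycle on the image of $x$. For polygons it is detected by a formula involving only its corners (Section \ref{corners}). In general we use the Riemann--Roch theorem and the topology of real curves (Section \ref{curves}). The proof does not use the uniqueness theorems quoted above.

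\section{The signature of a semialgebraic path}

If $\dim V=1$, then $G^{(p)}$ is a line and there is nothing to prove. We assume $\dim V\geq2$ from now on.

\subsection{Polynomials and integrals}

Fix a basis $(e_i)$ of $V$, and identify words $w$ in the indices with tensors. Let $G$ be the group of group-like tensor series and $\mathfrak g$ the space of Lie series. A \textit{polynomial of degree at most $n$} on $G$ is a linear combination of the coordinates $\langle w,\cdot\rangle$ with $|w|\leq n$. By the shuffle identity, degrees are subadditive under products. In particular, an ordinary polynomial of degree $n$ on $T^{(p)}(V)$ defines a polynomial of degree at most $pn$ on $G$.

Let $X_i$ be the left-invariant vector field generated by $e_i$, and put $X_w=X_{w_1}\cdots X_{w_n}$. Then $X_w\langle v,\cdot\rangle(g)=\langle v,gw\rangle$.

Let $e:[0,1]\to G^{(p)}$ be piecewise smooth. Its logarithmic derivative
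\[
\xi=e^{-1}\dot e=\sum_{1\leq|w|\leq p}\xi^w w
\]
is a Lie polynomial of degree at most $p$, which we regard as an element of $\mathfrak g$. A \textit{lift} of $e$ is a solution of $\dot y=y\xi$ in $G$ which projects to $e$. The signature is $S(e)=y_0^{-1}y_1$. Level $n$ of $y_s^{-1}y_t$ is $O(|t-s|^{n/p})$, so this is the signature of $e$ as a weakly geometric $p$-rough path \cite{Lyons}; see also \cite{BFPP}.

For a polynomial $f$ and a lift $y$, define
\begin{equation}\label{integral}
\int_y f\,\mathrm dx^i=\int_0^1\sum_{|w|<p}\xi_t^{wi}\,(X_wf)(y_t)\,\mathrm dt .
\end{equation}
For $p=1$ this is the usual line integral.

\begin{lem}\label{primitive}
(Primitives) If $f$ has degree at most $n$, there is a polynomial $F$ of degree at most $n+1$ such that $\int_yf\,\mathrm dx^i=F(y_1)-F(y_0)$ for every lift $y$.
\end{lem}

\begin{proof}
For $f=\langle v,\cdot\rangle$ take $F=\langle vi,\cdot\rangle$. As $\xi$ has no constant term,
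\[
\frac{\mathrm d}{\mathrm dt}\langle vi,y\rangle=\langle vi,y\xi\rangle=\sum_w\xi^{wi}\langle v,yw\rangle .\qedhere
\]
\end{proof}

\subsection{The graph of a path}

By the cell decomposition of semialgebraic sets \cite{BCR}, the union of the images of finitely many semialgebraic paths is a finite graph $\Gamma\subset G^{(p)}$, in which each of the paths is an edge path. After subdividing, we may assume that each edge has two distinct endpoints, lies in one irreducible curve, and is the injective image of a compact interval in the real locus of the normalisation of that curve. This gives the edges smooth parametrisations. For polygons we take the edges to be straight. The number $n_C(x)$ is the largest number of times that $x$ traverses an edge contained in $C$.

A loop which is contractible in $\Gamma$ lifts to a loop in the universal cover, so it is tree-like. Two reduced edge paths which are homotopic relative to their endpoints are equal. For the upper bounds it is therefore enough to show that a non-contractible loop has a nonzero signature term at a low level.

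\section{Linearly many levels are necessary}

The example below rests on a cancellation at Chebyshev nodes. The same mechanism underlies Uhrig's decoupling sequences in quantum control \cite{Uhrig,YL}.

\begin{proof}[Proof of the lower bound in Theorem \ref{polygons}]
We work in a plane. For $c\in\mathbb R$, let $\Lambda_c$ be the closed polygon with vertices
\[
(\cos\theta_j,\cos2\theta_j),\qquad \theta_j=c+\pi j/m,\quad 0\leq j\leq 2m.
\]
The loop $\Lambda_0$ is a path followed by its reversal, so $S(\Lambda_0)=\mathbf 1$.

We show by induction that $\pi_n(S(\Lambda_c))=0$ for all $c$ and all $1\leq n\leq m$. Suppose that the levels $1,\ldots,n-1$ vanish for all $c$. The loop $\Lambda_{c+\pi/m}$ is a cyclic shift of $\Lambda_c$, so their signatures are conjugate. Hence they have the same term at level $n$.

Consider a word with $a$ letters equal to $1$ and $b$ letters equal to $2$, where $a+b=n$. If $a=0$, its coefficient vanishes because the loop is closed. Otherwise the coefficient is a trigonometric polynomial in $c$ of degree at most $a+2b\leq2n-1<2m$. It has period $\pi/m$, so it is constant, and it vanishes at $c=0$. This completes the induction.

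Now choose $c$ so that the $2m$ vertices are distinct. They lie on a parabola, so no three are collinear. The first $m$ segments, and the reversal of the last $m$ segments, are two different reduced polygons. By Chen's identity their signatures agree up to level $m$.
\end{proof}

\section{Linearly many levels are sufficient}

\subsection{The order of a cycle}

Choose a homogeneous basis $\ell_1,\ell_2,\ldots$ of the Lie polynomials of degree greater than $p$, with degrees $\omega_1\leq\omega_2\leq\cdots$. Let $G_t$ be the quotient of $G$ by the closed normal subgroup with Lie algebra spanned by $\ell_{t+1},\ell_{t+2},\ldots$. Thus $G_0=G^{(p)}$.

Let $a_t(g)$ be the coefficient of $\ell_t$ in $\log g$. It is a polynomial of degree $\omega_t$ on $G_t$. The kernel of $G_t\to G_{t-1}$ is the central line $\{\exp(s\ell_t)\}$, and multiplication by $\exp(s\ell_t)$ adds $s$ to $a_t$. Every polynomial of degree less than $\omega_{t+1}$ is a function on $G_t$.

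Let $\Gamma_t$ be the graph whose vertices are the points of $G_t$ above vertices of $\Gamma$, and whose edges are the lifts of edges of $\Gamma$. Each $\Gamma_t$ is a covering graph of $\Gamma_{t-1}$, and $\Gamma_0=\Gamma$. If $f$ is a polynomial on $G_t$, then so is $X_wf$. Hence (\ref{integral}) is defined on the edges of $\Gamma_t$.

\begin{defn}
A \textit{cycle} on $\Gamma_t$ is a finitely supported real function $\mu$ on oriented edges which changes sign under reversal, and whose values on the edges leaving each vertex sum to zero. Its \textit{order} $\ord\mu$ is the least $n$ such that
\[
\int_\mu f\,\mathrm dx^i\neq0
\]
for some $i$ and some polynomial $f$ on $G_t$ of degree at most $n-1$. The order is infinite if there is no such $n$.
\end{defn}

\begin{lem}\label{exact}
Every cycle on $\Gamma_t$ has order at least $\omega_{t+1}$.
\end{lem}

\begin{proof}
If $\deg f+1<\omega_{t+1}$, the primitive in Lemma \ref{primitive} is a function on $G_t$. Its increments sum to zero over any cycle.
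\end{proof}

\subsection{Reducing to a cycle on the image}\label{descent}

We keep track of multiplicities as follows. A \textit{local test} $\varphi$ consists of a vertex $z$ of $\Gamma$ and a real number $c_e$ for each edge $e$ leaving $z$. At a vertex $\tilde z$ of $\Gamma_t$ above $z$, put
\[
\varphi(\mu,\tilde z)=\sum_e c_e\,\mu(\tilde e),
\]
where $\tilde e$ is the lift of $e$ leaving $\tilde z$. Let $N_\varphi(\mu)$ be the number of vertices $\tilde z$ at which this is nonzero.

The next lemma is the main step. Its counting resembles the usual proof of the minimum distance of Reed--Muller codes.

\begin{lem}\label{step}
(Removing one coordinate) Let $t\geq1$ and let $\mu$ be a nonzero cycle on $\Gamma_t$. There are an integer $J\geq0$ and a nonzero cycle $\nu$ on $\Gamma_{t-1}$ such that:

1. $\ord\mu\leq(J+1)\ord\nu$;

2. $N_\varphi(\mu)\geq(J+1)N_\varphi(\nu)$ for every local test $\varphi$.
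\end{lem}

\begin{proof}
For an oriented edge $e$ of $\Gamma_{t-1}$, let $e_s$ be its lift starting where $a_t=s$. Define the finitely supported signed measure
\[
\mu_e=\sum_s\mu(e_s)\delta_s
\]
on $\mathbb R$. Let $J$ be the least integer for which some $\mu_e$ has a nonzero $J$-th moment, and set
\[
\nu(e)=\int s^J\,\mathrm d\mu_e(s).
\]
Then $\nu\neq0$. Reversing $e$ replaces $\mu_e$ by a translate of $-\mu_e$. Since all moments below $J$ vanish, $\nu$ changes sign under reversal.

Let $z'$ be a vertex of $\Gamma_{t-1}$ above the vertex of a test $\varphi$. The measure $\sum_ec_e\mu_e$, summed over the edges leaving $z'$, records the values of $\varphi(\mu,\cdot)$ on the fibre above $z'$. Its moments below $J$ vanish, and its $J$-th moment is $\varphi(\nu,z')$. Taking all $c_e=1$ shows that $\nu$ is a cycle. A nonzero measure whose moments $0,\ldots,J-1$ vanish has at least $J+1$ atoms, by the Vandermonde determinant. This proves statement 2.

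Let $f$ be a polynomial on $G_{t-1}$. We have $e_s=\exp(s\ell_t)e_0$, and the operators $X_w$ commute with left translations. Therefore
\[
\int_{e_s}a_t^Jf\,\mathrm dx^i=\int_{e_0}(a_t+s)^Jf\,\mathrm dx^i .
\]
This is a polynomial in $s$ of degree at most $J$, in which the coefficient of $s^J$ is $\int_ef\,\mathrm dx^i$. Integrating against $\mu_e$ and summing over the edges gives
\[
\int_\mu a_t^Jf\,\mathrm dx^i=\int_\nu f\,\mathrm dx^i .
\]
Hence $\ord\mu\leq\ord\nu+J\omega_t$. By Lemma \ref{exact}, $\omega_t\leq\ord\nu$, which proves statement 1.
\end{proof}

\begin{prop}\label{reduction}
Let $x$ be a non-contractible loop in $\Gamma$. Suppose that $k>p$ and $\pi_n(S(x))=0$ for $1\leq n<k$. Then there exist

1. a simple closed path $\mu$ in some $\Gamma_t$, obtained from a lift of $x$ by deleting backtracks and passing to a subpath;

2. a nonzero cycle $\nu$ on $\Gamma$ and an integer $P\geq1$,

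\noindent such that
\[
k\leq P\ord\nu,\qquad\text{and}\qquad N_\varphi(\mu)\geq P\ \text{ whenever }N_\varphi(\nu)\neq0 .
\]
\end{prop}

\begin{proof}
Choose $t$ with $G_t=G^{(k-1)}$. By hypothesis, a lift of $x$ to $\Gamma_t$ is closed. It is not contractible, because its projection is not. Deleting backtracks therefore leaves a nonempty closed path, and a shortest closed subpath $\mu$ of it is simple. As a cycle, $\mu$ is nonzero, and $\ord\mu\geq k$ by Lemma \ref{exact}. Apply Lemma \ref{step} $t$ times, and let $P$ be the product of the resulting factors $J+1$.
\end{proof}

It remains to bound the order of a cycle on $\Gamma$ itself.

\subsection{Polygonal cycles}\label{corners}

In this subsection $p=1$ and the edges are straight. For a vertex $z$ and a line $L$ through it, let $\varphi_{z,L}$ be the test which adds the values on the edges leaving $z$ along $L$. It measures the jump of the multiplicity along $L$. A vertex of $\Gamma_t$ is a \textit{corner} of a cycle if one of these tests is nonzero there. The following is a version of the classical vertex formula for the moments of a polygon \cite{Davis,GLPR}.

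\begin{lem}\label{cornerlemma}
A nonzero cycle $\nu$ on $\Gamma$ with $N'$ corners has order at most $N'-1$.
\end{lem}

\begin{proof}
On some line the multiplicity of $\nu$ is a nonzero step function with compact support, so $N'\geq2$. Let $u,v$ be generic linear forms. Write $v(L)/u(L)$ for the ratio of their values on a direction vector of $L$. For a polynomial $\psi$ in one variable, integrating along each edge gives
\[
\int_\nu\psi'(u)\,\mathrm dv=-\sum_z b_z\,\psi(u(z)),\qquad
b_z=\sum_{L\ni z}\varphi_{z,L}(\nu,z)\frac{v(L)}{u(L)} .
\]
For distinct directions, the rational functions $v(L)/u(L)$ of $(u,v)$ have distinct poles, so they are linearly independent. For generic $(u,v)$, therefore, $b_z\neq0$ exactly at the corners, and $u$ takes distinct values there. Choose $\psi$ of degree $N'-1$ vanishing at all but one of these values. The integral is then nonzero, and $\psi'$ has degree $N'-2$.
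\end{proof}

\subsection{Cycles on algebraic curves}\label{curves}

We now prove a linear bound for the order of a cycle on an arbitrary real curve. For domains bounded by a sublevel set of a polynomial, related bounds on moments are due to Lasserre and Putinar \cite{LP}. Our cycles have arbitrary signs and multiplicities, and the curve may have any singularities, including at infinity.

\subsubsection{Real chains on a Riemann surface}

For a divisor $B$ on a compact Riemann surface, write $\mathcal L(B)$ and $\Omega(B)$ for the spaces of meromorphic functions and differentials with divisor at least $-B$. We use the Riemann--Roch theorem and the following theorem of Klein (see \cite{GH}). If the surface has an antiholomorphic involution, then the complement of its fixed locus is either connected or has two components, exchanged by the involution. We call the fixed locus the \textit{real locus}.

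\begin{lem}\label{surface}
(Detecting a real chain) Let $R$ be a compact Riemann surface of genus $\gamma$ with an antiholomorphic involution. Let $H$ be an invariant effective divisor of degree $m\geq1$, and suppose that $2\gamma\leq(m-1)(m-2)$. Let $\eta\neq0$ be a meromorphic differential whose divisor is invariant and at least $-cH$, where $c\geq0$.

Let $Z$ be a nonzero real $1$-chain in the real locus which avoids $H$, and whose boundary is supported in the zeros of $\eta$. Then for every integer $n\geq c+3m-2$ there is $h\in\mathcal L(nH)$ with $\int_Zh\eta\neq0$.
\end{lem}

\begin{proof}
Put $B'=nH-\dv\eta$. The differentials $h\eta$ with $h\in\mathcal L(nH)$ form the space $\Omega(B')$, and $\deg B'=nm-2\gamma+2>0$.

Let $A$ be the set of points where $B'$ is positive. It is nonempty, invariant and contained in the support of $H$. Let $\Sigma$ be the set of points where $B'$ is negative; if there are none, let $\Sigma$ consist of any one point outside $H$. Then $\Sigma$ contains the boundary of $Z$. Regard $A$ and $\Sigma$ as reduced divisors, and put $B=B'-A-\Sigma$.

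The differential $\eta$ has at most $2\gamma-2+cm$ zeros, so
\[
|A|+|\Sigma|\leq m+(2\gamma-2+cm)+1 .
\]
It follows that
\[
\deg B\geq nm-4\gamma+3-(c+1)m\geq 3m^2-3m-4\gamma+3\geq2\gamma-1,
\]
where the last step uses $6\gamma\leq3(m-1)(m-2)$.

Let $X=R\setminus A$. Elements of $\Omega(B')$ are holomorphic on $X$, so integration defines a map
\begin{equation}\label{periods}
\Omega(B')\longrightarrow H^1(X,\Sigma;\mathbb C).
\end{equation}
A differential lies in its kernel exactly when it has a single-valued primitive on $X$ which vanishes on $\Sigma$. Comparing orders at the points of $A$ and $\Sigma$, we see that the kernel is $\mathrm d\mathcal L(B)$. The map $\mathrm d$ is injective on $\mathcal L(B)$, whose elements vanish on $\Sigma$. By Riemann--Roch, the rank of (\ref{periods}) is
\[
(\deg B'+\gamma-1)-(\deg B+1-\gamma)=2\gamma-2+|A|+|\Sigma| .
\]
This is the dimension of $H^1(X,\Sigma;\mathbb C)$, so (\ref{periods}) is surjective.

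Suppose that $\int_Zh\eta=0$ for all $h\in\mathcal L(nH)$. Then $Z$ is zero in $H_1(X,\Sigma;\mathbb R)$. Since $\Sigma$ is finite, $Z$ is the boundary of a $2$-chain $W$ with compact support in $X$. The multiplicity of $W$ is constant on each component of the complement of the real locus, and it vanishes near $A$. The set $A$ is nonempty and invariant, so by Klein's theorem it meets the closure of every such component. Hence $W=0$ and $Z=0$, a contradiction.
\end{proof}

\subsubsection{Isolating one component}

To apply Lemma \ref{surface} we must realise the functions $h$ by polynomials of controlled degree. This is done by Euler's trace formula.

\begin{lem}\label{trace}
Let $u,v$ generate the function field of a compact Riemann surface $R$. Suppose that the polar divisor $H$ of $u$ has degree $m$, and that $v\in\mathcal L(H)$. Let $g(u,v)=0$ be the equation of the image curve, monic of degree $m$ in $v$. Then for every $h\in\mathcal L(nH)$ there is a polynomial $F$ of total degree at most $n+m-1$ with $F(u,v)=h\,\partial_vg$ on $R$.
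\end{lem}

\begin{proof}
Let $z_1,\ldots,z_m$ be the points of $R$ above a generic value of $u$, and set
\[
F(u,Y)=\sum_{j=1}^m h(z_j)\prod_{l\neq j}(Y-v(z_l)).
\]
The coefficients of this polynomial in $Y$ are rational in $u$ and finite for finite $u$, so they are polynomials. As $u\to\infty$ we have $h(z_j)=O(|u|^n)$ and $v(z_l)=O(|u|)$, which gives the degree bound. Substituting $Y=v(z_j)$ gives the identity.
\end{proof}

\begin{prop}\label{algebraic}
Let $\nu$ be a nonzero cycle on $\Gamma\subset G^{(p)}$, and let $\delta$ be the degree of the Zariski closure of its support. Then $\ord\nu\leq p(2p+3)\delta$.
\end{prop}

\begin{proof}
In this proof, degrees of polynomials are ordinary degrees on $T^{(p)}(V)$. Let $C$ be an irreducible component of the closure, of degree $m$, and let $R$ be the normalisation of its projective completion. The restriction of $\nu$ to $C$ lifts to a nonzero chain $Z$ in the real locus of $R$.

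\medskip
\textit{Step 1: a plane projection.} Choose generic real linear forms $u,v$ on $T^{(p)}(V)$. The map $(u,v)$ sends the components birationally onto distinct plane curves of the same degrees. The polar divisor $H$ of $u$ on $R$ has degree $m$, and every affine coordinate lies in $\mathcal L(H)$. The genus of $R$ satisfies $2\gamma\leq(m-1)(m-2)$.

Let $g$ be the equation of the image of $C$. Let $q$, of degree $\delta-m$, be the product of the equations of the other images. We regard both as polynomials on $T^{(p)}(V)$.

\medskip
\textit{Step 2: the leading part of the integral.} The components $\xi^w$ of the logarithmic derivative are differentials on $R$, holomorphic outside $H$. Let $r\leq p$ be the highest tensor degree in which $\xi$ is not identically zero on $C$. Choose $i$ so that
\[
\mathcal D=\sum_w\xi^{wi}X_w
\]
is not identically zero on $C$. Only words with $|w|\leq r-1$ occur in it.

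Let $s\leq p-1$ be the order of $\mathcal D$ as a differential operator along $C$, and let $\sigma$ be its principal symbol. By the Poincar\'e--Birkhoff--Witt theorem, at a generic point of $C$ the symbol is a nonzero homogeneous polynomial of degree $s$ in Lie elements of degree less than $r$. The tangent vector $\xi$ has a nonzero component of degree $r$. Hence the covectors annihilating $\xi$ restrict to arbitrary linear forms on the Lie elements of degree less than $r$. So $\sigma$ does not vanish identically on the conormal space of $C$.

As $u$ and $v$ vary, the covector $\xi(v)\,\mathrm du-\xi(u)\,\mathrm dv$ runs through this conormal space. At a generic point of $C$, the covector $\mathrm dg$ is a nonzero multiple of it. For generic $u,v$ we therefore have $\sigma(\mathrm dg)\not\equiv0$ on $C$.

Let $F$ be any polynomial and put $f=q^pg^sF$. The integral (\ref{integral}) involves derivatives of order at most $p-1$. So the factor $q^p$ makes $\int f\,\mathrm dx^i$ vanish on every edge of the support of $\nu$ outside $C$. On $C$, the only terms which survive are those with all $s$ derivatives falling on $g^s$. Thus
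\begin{equation}\label{isolated}
\int_\nu f\,\mathrm dx^i=\int_Z s!\,\sigma(\mathrm dg)\,q^pF .
\end{equation}

\medskip
\textit{Step 3: the differential $\eta$.} On $R$, set
\[
\eta=s!\,\sigma(\mathrm dg)\,q^p\,\partial_vg=\partial_vg\cdot\mathcal D(q^pg^s).
\]
This is a nonzero real differential, holomorphic outside $H$, and it vanishes at the points outside $H$ where $q\,\partial_vg=0$.

Suppose that $q\,\partial_vg\neq0$ at a point of $R$ outside $H$. Its image is then a smooth point of the plane curve $qg=0$, with no other preimage in $R$. Since $\nu$ is a cycle, $Z$ has no boundary there. So the boundary of $Z$ is supported in the zeros of $\eta$.

We next bound the poles of $\eta$. The $X_i$ are linear vector fields on $T^{(p)}(V)$, so they do not raise degrees. Hence $\partial_vg\cdot X_w(q^pg^s)$ has degree at most
\[
(m-1)+p(\delta-m)+(p-1)m=p\delta-1 .
\]
The inverse of a group-like element is given by the antipode, which is linear. The differential of an affine coordinate lies in $\Omega(2H)$. Therefore $\xi^w\in\Omega(3H)$, and
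\[
\dv\eta\geq-(p\delta+2)H .
\]

\medskip
\textit{Step 4: conclusion.} Apply Lemma \ref{surface} with $c=p\delta+2$ and $n=p\delta+3m$. It gives $h\in\mathcal L(nH)$ with $\int_Zh\eta\neq0$. Let $F$ be the polynomial which Lemma \ref{trace} associates with $h$. By (\ref{isolated}), $\int_\nu f\,\mathrm dx^i\neq0$, and the same holds for the real or imaginary part of $f$. The degree of $f$ is at most
\[
p(\delta-m)+(p-1)m+(n+m-1)=2p\delta+3m-1\leq(2p+3)\delta-1 .
\]
As a polynomial on $G$, the function $f$ has degree at most $p$ times this number. Hence $\ord\nu\leq p(2p+3)\delta$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $x$ is not constant. Put $k=p(2p+3)D(x)+1$. The levels $1,\ldots,p$ of $S(x)$ vanish, so $x$ is a loop. Suppose that it is not contractible in $\Gamma$, and let $\mu$, $\nu$ and $P$ be as in Proposition \ref{reduction}.

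Let $e$ be an edge in the support of $\nu$, and apply that proposition to the test which reads off the value on $e$. The path $\mu$ contains at least $P$ distinct lifts of $e$, so $x$ traverses $e$ at least $P$ times. Hence $n_C(x)\geq P$ for every component $C$ of the Zariski closure of the support of $\nu$. If $\delta$ is the degree of this closure, then $P\delta\leq D(x)$. By Proposition \ref{algebraic},
\[
k\leq P\ord\nu\leq p(2p+3)P\delta\leq p(2p+3)D(x),
\]
which contradicts the choice of $k$. So $x$ is contractible in $\Gamma$, and in particular tree-like.

For the second statement, translate $y$ so that it starts at $x_0$, and take a graph $\Gamma$ containing both paths. The path consisting of $x$ followed by the reversal of $y$ has degree at most $D(x)+D(y)$. By Chen's identity, its signature vanishes up to the stated level. It is therefore contractible in $\Gamma$, and the reduced edge paths $x$ and $y$ are equal.
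\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{polygons}]
Let $x$ be a closed polygon with $N$ segments which is not contractible in $\Gamma$. Suppose that $k\geq2$ and $\pi_n(S(x))=0$ for $1\leq n<k$. Let $\mu$, $\nu$ and $P$ be as in Proposition \ref{reduction}.

Deleting backtracks and passing to a subpath do not increase the number of straight pieces, so $\mu$ has at most $N$ corners. Applying Proposition \ref{reduction} to the tests $\varphi_{z,L}$, we find at least $P$ corners of $\mu$ above each corner of $\nu$. If $\nu$ has $N'$ corners, then $PN'\leq N$, and Lemma \ref{cornerlemma} gives
\[
k\leq P(N'-1)\leq N-1 .
\]

Now take two reduced polygons with at most $m$ segments each, translated to have the same starting point, whose signatures agree up to level $2m-1$. Following one and returning along the other gives a closed polygon with $N\leq2m$, to which the hypothesis above applies with $k=2m$. As $k>N-1$, this loop is contractible in $\Gamma$, and the two polygons coincide.
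\end{proof}

\end{document}
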